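\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimM}{\overline{\dim}_M}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}

\title[Blow-up sets of reaction-diffusion systems]{Blow-up sets and optimal partial regularity for entropy-dissipating reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine on which sets an entropy-dissipating reaction-diffusion system can blow up. The class considered contains all complex balanced chemical reaction networks. A compact subset $K$ of a domain in $\R^d$ is the blow-up set of such a system with polynomial growth if and only if its upper Minkowski dimension is less than $d$. The infimum of the possible orders of the nonlinearities is $1+2/(d-D(K))$, where $D(K)$ is a geometric quantity which equals the upper Minkowski dimension when $d\le2$. We also prove that the interior singular set of any renormalised solution of a system of order $\mu$ has parabolic Hausdorff dimension at most $d-2/(\mu-1)$, and that this bound is optimal. The examples are mass conserving, detailed balanced networks with bounded variable rate coefficients.
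\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020}: 35K57, 35B44, 35B65, 28A80, 80A30

\medskip
\noindent{\bf Keywords:} Reaction-diffusion systems; Blow-up sets; Partial regularity; Renormalised solutions; Complex balanced condition.

\section{Introduction and main results}

The subject of this paper is the set of points at which a reacting and diffusing mixture can become infinitely concentrated. Let $\Omega\subset\R^d$, $d\geq 1$, be a bounded domain with smooth boundary and outward normal $n$. The concentrations $u=(u_1,\ldots,u_N)$ of substances $S_1,\ldots,S_N$ with diffusion coefficients $d_i>0$ solve
\begin{equation}\label{system}
\begin{aligned}
\partial_tu_i-d_i\Delta u_i&=f_i(x,t,u),&&x\in\Omega,\quad t>0,\\
\nabla u_i\cdot n&=0,&&x\in\partial\Omega,\quad t>0,\\
u_i(x,0)&=u_{i,0}(x)\ge0,&&x\in\Omega.
\end{aligned}
\end{equation}
We call \eqref{system} \emph{entropy-dissipating of order $\mu>1$} if:
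\begin{itemize}
\item[(F1)] $f$ is measurable, Lipschitz in $u$ on bounded subsets of $[0,\infty)^N$ uniformly in $(x,t)$, and $f_i\ge0$ when $u_i=0$;
\item[(F2)] there is $u_\infty\in(0,\infty)^N$ with $\sum_if_i(x,t,u)\log(u_i/u_{i,\infty})\le0$ for all $u\in(0,\infty)^N$;
\item[(F3)] $|f(x,t,u)|\le C(1+|u|^\mu)$.
\end{itemize}
The main example is a network of reactions $y_r\to y_r'$ with mass action kinetics,
\[
f(u)=\sum_rk_r(y_r'-y_r)u^{y_r},\qquad y_r,y_r'\in(\{0\}\cup[1,\infty))^N.
\]
It satisfies (F1) and (F3) with $\mu=\max_r\sum_iy_{r,i}$. It satisfies (F2) whenever $u_\infty$ is a positive complex balanced equilibrium \cite{HJ72}.

The regularity theory of these systems currently stands as follows.
\begin{itemize}
\item Classical solutions are global for $d=1$, $\mu=3$ and for $d=2$, $\mu=2$ \cite{GV10}. For quadratic systems with control of mass they are global in every dimension \cite{CGV19,Sou18,FMT20}. Goudon and Vasseur \cite{GV10} also estimated the Hausdorff dimension of possible singularities in the quadratic case.
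\item For complex balanced systems with $d\le4$ and $\mu=1+4/d$, Tang \cite{Tan18} proved regularity for data close to equilibrium in $L^2$, extending \cite{CC17}. For general $\mu$ and $d\geq 3$ he obtained a criterion which requires the solution to stay close to equilibrium in $L^{d(\mu-1)/2}$. See \cite{AKT26} for later developments.
\item For arbitrary order, Fischer constructed global renormalised solutions \cite{Fis15} and proved their weak-strong uniqueness \cite{Fis17}. These results do not restrict the set on which the solutions are locally unbounded.
\item With dissipation of mass in place of (F2), Pierre and Schmitt \cite{PS00,PS23} constructed solutions which blow up at a point. Their examples reach every order $\mu>2$ if the dimension is large enough.
\end{itemize}

This leaves open how much regularity the entropy enforces for large data and a given order. We answer this question by describing all possible interior blow-up sets. The relevant notion of size is the following.

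\begin{definition}\label{def:D}
For a nonempty compact set $K\subset\R^d$, let $D(K)$ be the infimum of all $s\ge0$ for which there are a finite Borel measure $\nu$ on $\R^d$ and $c,C,R_0>0$ such that
\begin{equation}\label{nu}
c\,r^s\le\nu(B_r(x))\le C\Big(\frac rR\Big)^{d-2}\nu(B_R(x))\quad\text{for all }x\in K,\ 0<r\le R\le R_0.
\end{equation}
\end{definition}

The measure need not be supported on $K$. For $d\le2$, $D(K)$ is the upper Minkowski dimension $\dimM K$. For an Ahlfors regular set of dimension $\delta<d$, such as a submanifold or a self-similar Cantor set, $D(K)=\max\{\delta,d-2\}$. See Lemma \ref{lem:D}.

Let $u$ be a renormalised solution on $(0,T_*)$, $T_*\le\infty$, as recalled in Section \ref{basic}. This includes a classical solution on its maximal interval of existence. The \emph{singular set} $\Sigma$ consists of all $(x,t)\in\Omega\times(0,\infty)$ with $t\le T_*$ such that $u$ is not essentially bounded in any neighbourhood of $(x,t)$. Put $\Sigma_T=\{x:(x,T)\in\Sigma\}$. For a classical solution with blow-up time $T$, the set $\Sigma_T$ is the part of the blow-up set lying in $\Omega$.

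\begin{theorem}\label{theo:reg}
Assume {\rm(F1)--(F3)}, and let $u$ be any renormalised solution of \eqref{system}.
\begin{itemize}
\item[(i)] For every $T$ and every nonempty compact set $K\subset\Sigma_T$,
\[
\dimM K\le D(K)\le d-\frac2{\mu-1}.
\]
\item[(ii)] If $\Sigma$ is nonempty, its Hausdorff dimension with respect to the parabolic distance $|x-x'|+|t-t'|^{1/2}$ is at most $d-\frac2{\mu-1}$.
\end{itemize}
\end{theorem}

For the converse, one network of each order suffices:
\[
\mu S_1\leftrightharpoons S_2+S_3,\qquad \mu S_2\leftrightharpoons S_1+S_3.
\]
Its nonlinearities are
\begin{equation}\label{network}
\begin{gathered}
f=(-\mu R_1+R_2,\ R_1-\mu R_2,\ R_1+R_2),\\
R_1=k_1\,(u_1^\mu-u_2u_3),\qquad R_2=k_2\,(u_2^\mu-u_1u_3).
\end{gathered}
\end{equation}
For $\mu\geq2$ and bounded $k_1,k_2>0$, it satisfies (F1)--(F3), with detailed balanced equilibrium $(1,1,1)$. It conserves the mass $\int_\Omega(u_1+u_2+(\mu-1)u_3)\,dx$.

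\begin{theorem}\label{theo:blowup}
Let $K\subset\Omega$ be nonempty and compact, and let $\mu>1$ satisfy
\[
D(K)<d-\frac2{\mu-1}.
\]
Then there are $d_1,d_2,d_3>0$ and bounded positive functions $k_1,k_2\in C^\infty(\overline\Omega\times[0,1))$ such that \eqref{system}, \eqref{network} has a positive solution in $C^\infty(\overline\Omega\times[0,1))$ which blows up at time $1$ exactly on $K$. If $K$ is Ahlfors regular, $k_1$ and $k_2$ can also be taken bounded away from zero.
\end{theorem}

The dependence on $(x,t)$ can be removed by adding species (Proposition \ref{pro:auto}). We thus obtain the following characterisation.

\begin{corollary}\label{cor}
A nonempty compact set $K\subset\Omega$ is the blow-up set of a classical solution of some entropy-dissipating system of finite order if and only if $\dimM K<d$. The infimum of the orders of such systems is
\[
\mu_*(K)=1+\frac2{d-D(K)}.
\]
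For every $d$ and every $\mu>\max\{2,1+2/d\}$, the number $d-2/(\mu-1)$ in Theorem \ref{theo:reg} cannot be lowered in either part. These statements remain true within the class of autonomous, mass conserving systems.
\end{corollary}

Here are some values of $\mu_*$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
point & hypersurface, $d\geq 2$ & ternary Cantor set, $d=1$ & Menger sponge, $d=3$\\ \hline
$\max\{2,1+2/d\}$ & $3$ & $\approx6.42$ & $\approx8.32$\\ \hline
\end{tabular}
\end{center}

\medskip
These results go beyond earlier work in two directions.
\begin{itemize}
\item Theorem \ref{theo:reg} applies to every complex balanced network, in every dimension, for all diffusion coefficients and data. It is a counterpart of the Caffarelli--Kohn--Nirenberg theorem \cite{CKN82}, and no suitability condition on the solution is needed.
\item Theorem \ref{theo:blowup} prescribes the whole blow-up set. Even for a single point it improves on \cite{PS23}, since the entropy is dissipated and every order $\mu>2$ is reached already for $d=2$. For $\mu>3$ the blow-up set can have dimension greater than $d-1$, in contrast with the subcritical scalar heat equation \cite{Vel93}.
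\end{itemize}
The rate coefficients in our examples are variable. We do not prove that the bound is optimal among networks with constant rate coefficients, and we do not decide the borderline case $\mu=\mu_*(K)$.

\medskip
We now outline the proofs. For Theorem \ref{theo:reg} we construct a truncated entropy which vanishes below a level $M$ and equals the true entropy, up to a constant, above a level of order $M\log^2M$. The reactions can increase it only between these two levels. A De Giorgi iteration then gives a regularity criterion at a single scale. The use of De Giorgi's method for these systems goes back to \cite{GV10,CV09}, and cutting off a correction of the entropy at large concentrations is an idea of \cite{Fis17}. A weighted time integral of the entropy density is then shown to satisfy \eqref{nu}. The exponent $d-2$ arises from integrating the equations in time, a standard device of the duality method (cf.\ \cite{PS00,CV09}).

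For Theorem \ref{theo:blowup} we follow \cite{PS00} in choosing the solution first and the reactions afterwards. Scheffer's construction for the Navier--Stokes inequality \cite{Sch87} is in the same spirit. Our solution is built from the measure $\nu$. A slow species stores mass near $K$ and releases it to a fast species, which carries it to a much thinner neighbourhood of $K$. The second inequality in \eqref{nu} allows this transport to take place with a positive concentration.

\medskip
{\bf Notations:} We put $a=2/(\mu-1)$ and $p=1+2/d$. We write $X\asymp Y$ if $cY\le X\le CY$, and $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$. We fix a smooth $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Since $1-\chi_0\geq0$ has a bounded second derivative, $|\chi_0'|^2\le C(1-\chi_0)$.

\medskip
Section \ref{basic} collects the preliminaries, and Section \ref{sec:crit} proves the regularity criterion. Theorems \ref{theo:reg} and \ref{theo:blowup} are proved in Sections \ref{sec:reg} and \ref{sec:blowup}. Autonomous systems are treated in Section \ref{extension}.

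\section{Renormalised solutions and the dimension $D(K)$}\label{basic}

We use only the following part of the definition in \cite{Fis15}. A \emph{renormalised solution} on $(0,T_*)$ is nonnegative and satisfies $u_i\in L^\infty(0,T;L^1(\Omega))$ and $\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$ for all finite $T\le T_*$. Moreover,
\begin{equation}\label{renorm}
\partial_t\xi(u)+\sum_{i,j}d_i\,\partial_i\partial_j\xi(u)\nabla u_i\cdot\nabla u_j=\operatorname{div}\sum_id_i\,\partial_i\xi(u)\nabla u_i+\sum_i\partial_i\xi(u)f_i
\end{equation}
in distributions on $\Omega\times(0,T_*)$, for every smooth $\xi$ on $[0,\infty)^N$ with compactly supported gradient. A classical solution has these properties up to its blow-up time, by the usual entropy estimate.

We will use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int_{B_r}|v|^{2p}\le C\Big(\int_{B_r}v^2\Big)^{2/d}\int_{B_r}\big(|\nabla v|^2+r^{-2}v^2\big).
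\end{equation}
Applied to $\sqrt{u_i}$, it shows that $|u|^p$ is locally integrable, up to $T_*$ if $T_*<\infty$.

We also need a localised fundamental solution. Let $\omega\in C_c^\infty(B_1)$ be a radial probability density, and let $\tilde\omega\in C_c^\infty(B_1)$ be the nonnegative function with $\nabla\tilde\omega(z)=-z\omega(z)$. Write $\omega_\lambda=\lambda^{-d}\omega(\cdot/\lambda)$, and likewise $\tilde\omega_\lambda$. Then $\partial_\lambda\omega_\lambda=\lambda\Delta\tilde\omega_\lambda$, and therefore
\begin{equation}\label{green}
G_\rho:=\int_0^\rho\lambda\tilde\omega_\lambda\,d\lambda\ge0\qquad\text{satisfies}\qquad-\Delta G_\rho=\delta_0-\omega_\rho.
\end{equation}
The norm of $\tilde\omega_\lambda$ in $L^{d/(d-1)}$ is $C/\lambda$, so $G_\rho\in L^{d/(d-1)}$. By Young's inequality, the convolution of $d$ copies of $G_\rho$ is bounded.

Recall that $K$ is \emph{Ahlfors regular of dimension $\delta$} if it supports a measure giving mass $\asymp r^\delta$ to $B_r(x)$ for all $x\in K$, $r\le1$. Note also that \eqref{nu} for one $R_0$ implies \eqref{nu} for any other, with different constants.

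\begin{lemma}\label{lem:D}
Let $K\subset\R^d$ be nonempty and compact.
\begin{itemize}
\item[(i)] $\max\{\dimM K,d-2\}\le D(K)\le d$.
\item[(ii)] If $d\le2$, then $D(K)=\dimM K$. If $d\ge3$, then $D(K)\le d-2+\frac2d\dimM K$.
\item[(iii)] If $K$ is Ahlfors regular of dimension $\delta<d$, then $D(K)=\max\{\delta,d-2\}$.
\end{itemize}
In particular, $D(K)<d$ if and only if $\dimM K<d$.
\end{lemma}

\begin{proof}
(i) By \eqref{nu}, a family of disjoint balls of radius $r$ centred in $K$ has at most $Cr^{-s}$ members. Taking $R=R_0$ gives $r^s\le Cr^{d-2}$, so $s\geq d-2$. Lebesgue measure on a large ball satisfies \eqref{nu} with $s=d$.

(ii) Let $s>\dimM K$, and let $E_j$ be a maximal $2^{-j}$-separated subset of $K$. As in \cite{FFK23}, the measure $\nu_0=\sum_{j\geq0}2^{-js}\sum_{x\in E_j}\delta_x$ is finite and satisfies the first inequality in \eqref{nu}. For $d\le2$ the second inequality is trivial.

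For $d\ge3$ we use the weights of Coifman and Rochberg \cite{CR80}. Let $\nu=(\mathcal M\nu_0)^{2/d}dx$ on a large ball, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Fix $x\in K$ and $r\le R\le1$. On $B_r(x)$ we have $\mathcal M\nu_0\ge cr^{s-d}$, so $\nu(B_r(x))\ge cr^{d-2+2s/d}$.

Let $m=\inf_{B_R(x)}\mathcal M\nu_0$, and let $\nu_1$ be the restriction of $\nu_0$ to $B_{2R}(x)$. Then $\nu_1$ has mass at most $CR^dm$, and $\mathcal M\nu_0\le\mathcal M\nu_1+Cm$ on $B_R(x)$. Since $2/d<1$, the weak $(1,1)$ inequality gives
\[
\nu(B_r(x))\le Cr^{d-2}(R^dm)^{2/d}+Cr^dm^{2/d}\le C(r/R)^{d-2}\nu(B_R(x)).
\]

(iii) For $x\in K$ and $\lambda\le r\leq 1$, the set $\{\xi\in B_r(x):\dist(\xi,K)\le\lambda\}$ has volume at most $Cr^\delta\lambda^{d-\delta}$. Let $\max\{\delta,d-2\}<s<d$. Then the measure $\nu=\dist(\xi,K)^{s-d}d\xi$ on a large ball satisfies $\nu(B_r(x))\asymp r^s$, which implies \eqref{nu}.
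\end{proof}

\section{A regularity criterion at one scale}\label{sec:crit}

In this section and the next, $u$ is a renormalised solution and (F1)--(F3) hold. If $T_*<\infty$, we set $u=u_\infty$ for $t>T_*$. Define
\[
h_i(s)=s\log\frac s{u_{i,\infty}}-s+u_{i,\infty},\qquad H=\sum_ih_i(u_i),\qquad P=\sum_id_ih_i(u_i).
\]
Then $P\asymp H\geq0$. Let $I=4\sum_i|\nabla\sqrt{u_i}|^2$. Let $I_q$ be the same sum restricted, at each point, to the indices with $u_i>q$, and put $U_q=\{\max_iu_i>q\}$.

We first construct the truncated entropy. Let $M$ be large, $\ell=\log M$ and $q\in[M,2M]$. Define $\varphi_i\in C^{1,1}$ by requiring that $\varphi_i=0$ on $[0,q]$, that $\varphi_i'$ be affine on $[q,3M]$, and that $\varphi_i'=h_i'$ on $[3M,\infty)$. For large $M$ we have $\varphi_i''(s)\ge1/s$ for $s>q$. Hence
\begin{equation}\label{phi}
\varphi_i(s)\ge(\sqrt s-\sqrt q)_+^2.
\end{equation}
Choose constants $c_i$ so that $\psi_i=\varphi_i-h_i+c_i$ vanishes on $[3M,\infty)$. Then
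\begin{equation}\label{psi}
|\psi_i(s)|\le CM\ell,\qquad s\,\psi_i'(s)^2\le CM\ell^2.
\end{equation}
Put $\Phi=\sum_i\varphi_i(u_i)$, $\Psi=\sum_i\psi_i(u_i)$ and $\bar c=\sum_ic_i$. With a large constant $\Lambda$, set
\[
L=\Lambda M\ell^2,\qquad\chi(u)=\prod_j\chi_0(u_j/L),\qquad\eta=\chi\Phi+(1-\chi)(H-\bar c).
\]
Thus $\eta=H-\bar c+\chi\Psi=\Phi-(1-\chi)\Psi$. The dissipation and the flux of $\eta$ are
\[
\DD=\sum_{i,j}d_i\,\partial_i\partial_j\eta(u)\nabla u_i\cdot\nabla u_j,\qquad J=\sum_id_i\,\partial_i\eta(u)\nabla u_i.
\]

\begin{lemma}\label{lem:eta}
One can fix $\Lambda$ so that, for all large $M$ and with constants independent of $M$ and $q$,
\[
\tfrac12\Phi\le\eta\le2\Phi,\qquad\DD\ge c\big(I_q+(1-\chi)I\big),\qquad|J|^2\le C\,\DD\,|u|\log^2|u|\;\mathbf 1_{U_q}.
\]
\end{lemma}

\begin{proof}
Where $\chi<1$, some $u_j$ exceeds $L$. There $\Phi\ge(L-3M)h_j'(3M)\ge2|\Psi|$ if $\Lambda$ is large, which gives the first assertion.

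Next,
\[
\partial_i\partial_j\eta=\delta_{ij}\Big(\chi\varphi_i''+\frac{1-\chi}{u_i}\Big)+\psi_i'\partial_j\chi+\psi_j'\partial_i\chi+\Psi\,\partial_i\partial_j\chi.
\]
The first term contributes at least $\frac12(\min_id_i)(I_q+(1-\chi)I)$ to $\DD$. Derivatives of $\chi$ with respect to $u_j$ vanish unless $L\le u_j\le2L$, and $|\partial_j\chi|^2\le C(1-\chi)/L^2$. Together with \eqref{psi}, this yields
\begin{gather*}
\sum_i|\psi_i'||\nabla u_i|\le C\ell\sqrt{MI},\qquad\sum_j|\partial_j\chi||\nabla u_j|\le C\sqrt{(1-\chi)I_q/L},\\
|\Psi|\sum_{i,j}|\partial_i\partial_j\chi||\nabla u_i||\nabla u_j|\le CM\ell I_q/L.
\end{gather*}
The remaining terms of $\DD$ are therefore bounded by $C\Lambda^{-1/2}(I_q+(1-\chi)I)$. They are absorbed when $\Lambda$ is large.

Finally,
\begin{equation}\label{deta}
\partial_i\eta=(1-\chi)h_i'+\big(\chi\varphi_i'+\Psi\,\partial_i\chi\big).
\end{equation}
This vanishes outside $U_q$, and the bracket vanishes unless $u_i>q$. On $U_q$, both $u_i(h_i')^2$ and $u_i(\chi\varphi_i'+\Psi\partial_i\chi)^2$ are at most $C|u|\log^2|u|$. The bound on $J$ follows from the Cauchy--Schwarz inequality.
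\end{proof}

\begin{lemma}\label{lem:ineq}
In distributions on $\Omega\times(0,\infty)$,
\begin{align}
\partial_tH+cI&\le\Delta P,\label{locH}\\
\partial_t\eta(u)+\DD&\le\operatorname{div}J+C\ell L^\mu\,\mathbf 1_{U_q}.\label{loceta}
\end{align}
\end{lemma}

\begin{proof}
We prove \eqref{loceta}. The same argument with $\chi\equiv0$ and $\bar c=0$ gives \eqref{locH}.

Let $\eta^\delta$ be obtained from the definition of $\eta$ by replacing $H(u)$ with $H(u+\delta)$, where $\delta>0$ is added to each component. Define $\theta_n$ by $\theta_n(s)=s$ for $s\le e$ and $\theta_n'(s)=\chi_0(n^{-1}\log\log s)$ for $s\ge e$. Then \eqref{renorm} holds for $\xi=\theta_n(\eta^\delta)$. To see this, mollify the $\varphi_i$ and use that $\nabla u_i=0$ a.e.\ on $\{u_i=q\}\cup\{u_i=3M\}$.

Let $\delta\to0$ with $n$ fixed. The gradient of $\xi$ is supported in a fixed bounded set. On this set, by (F2) at the point $u+\delta$ and by (F1),
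\[
\sum_ih_i'(u_i+\delta)f_i(x,t,u)\le C_n\delta|\log\delta|\to0.
\]
The bracket in \eqref{deta} is bounded by $C\ell$ and vanishes unless $q<\max_iu_i\le2L$. So in the limit the reaction term is at most $C\ell L^\mu\mathbf 1_{U_q}$. All other terms converge by dominated convergence, because $I$ is integrable and $\sqrt{u_i}\,h_i'(u_i+\delta)$ is bounded on bounded sets. We obtain
\[
\partial_t\theta_n(\eta)+\theta_n'(\eta)\DD+\theta_n''(\eta)\,J\cdot\nabla[\eta(u)]\le\operatorname{div}\big(\theta_n'(\eta)J\big)+C\ell L^\mu\mathbf 1_{U_q}.
\]

For large $n$, where $\theta_n''(\eta)\ne0$ we have $\eta=H-\bar c\asymp|u|\log|u|$, and hence $|\theta_n''(\eta)|\le C/(n|u|\log^2|u|)$. The third term is thus bounded in absolute value by $CI/n$. Since $|u|^p$ and $I$ are locally integrable, so are $\eta$, $J$ and $\DD$. Letting $n\to\infty$ gives \eqref{loceta} on $\Omega\times(0,T_*)$.

The inequality persists across a finite $T_*$, because $\eta(u)\ge0$ before $T_*$ and all terms vanish afterwards.
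\end{proof}

From now on, all cylinders have closure in $\Omega\times(0,\infty)$. Put $\HH=1+H$, so that $|u|\le C\HH$, and define
\[
A(x,t,r)=r^{-d-2}\iint_{Q_r(x,t)}\HH.
\]
We omit the centre $(x,t)$ when it is fixed.

\begin{lemma}\label{lem:local}
We have
\begin{equation}\label{L1}
\esssup_{|t'-t|<r^2/4}\ r^{-d}\int_{B_{r/2}}\HH(\cdot,t')+\Big(r^{-d-2}\iint_{Q_{r/2}}|u|^p\Big)^{1/p}\le CA(r).
\end{equation}
Moreover, for $r\le R/4$,
\begin{equation}\label{L2}
\esssup_{|t'-t|<r^2}\int_{B_r}\HH(\cdot,t')\le Cr^{d-2}R^2A(R).
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{locH} with a cut-off function bounds both the first term of \eqref{L1} and $r^{-d}\iint_{Q_{r/2}}I$ by $CA(r)$. The second term of \eqref{L1} is then bounded by applying \eqref{GN} to $\sqrt{u_i}$.

Inequality \eqref{locH} is invariant under parabolic scaling, so for \eqref{L2} we may take $R=1$ and centre $(0,0)$. Put
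\[
W_j(x)=\int_{-1}^1(1-t^2)^jP(x,t)\,dt.
\]
For $j\geq1$, multiplying \eqref{locH} by $(1-t^2)_+^j$ and integrating in time gives $-\Delta W_j\le CW_{j-1}$ in $B_1$. By \eqref{green} with $\rho=1/(2d)$,
\[
W_j\le\omega_\rho*W_0+CG_\rho*W_{j-1}\quad\text{a.e. in }B_{1-\rho}.
\]
Iterating $d$ times, we find $W_d\le C\|W_0\|_{L^1(B_1)}\le CA(1)$ a.e.\ in $B_{1/2}$. Hence $\iint_{Q_{2r}}\HH\le Cr^dA(1)$ for $r\le1/4$. Now \eqref{L2} follows from \eqref{L1} with radius $2r$.
\end{proof}

\begin{proposition}\label{pro:crit}
Let $0<b<a$. There is $r_0>0$, depending only on $b$ and the system, with the following property. If $A(x,t,r)\le r^{-b}$ for one $r\le r_0$, then $u$ is essentially bounded in $Q_{r/4}(x,t)$.
\end{proposition}

\begin{proof}
Fix $b'\in(b,a)$ and take $M=r^{-b'}$. Since $b'(\mu-1)<2$, we have $\ell L^\mu\le Mr^{-2}$ for small $r$. For $n\geq0$ put $q_n=(2-2^{-n})M$, $r_n=(1+2^{-n})r/4$ and
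\[
z_n=M^{-1/2}\sum_i(\sqrt{u_i}-\sqrt{q_n})_+,\qquad Y_n=r^{-d-2}\iint_{Q_{r_n}}z_n^{2p}.
\]
We use $\eta$ with $q=q_{n+1}$. By \eqref{phi} and Lemma \ref{lem:eta},
\[
Mz_{n+1}^2\le C\eta,\qquad M|\nabla z_{n+1}|^2\le C\DD.
\]
On $U_q$ we have $z_n\ge c2^{-n}(|u|/M)^{1/2}$. Hence on this set
\[
\eta+|u|\log^2|u|+M\le C\ell^2M(|u|/M)^p\le C^{n+1}\ell^2Mz_n^{2p}.
\]

Let $\zeta\in C_c^\infty(Q_{r_n})$ be a cut-off function equal to $1$ on $Q_{r_{n+1}}$, with $|\nabla\zeta|^2+|\partial_t\zeta|\le C4^nr^{-2}$. Test \eqref{loceta} with $\zeta^2$, and absorb the flux using Lemma \ref{lem:eta} and Young's inequality. This gives
\[
\esssup_{t'}\int(\zeta z_{n+1})^2dx+\iint|\nabla(\zeta z_{n+1})|^2\le C^{n+1}\ell^2r^dY_n.
\]
By \eqref{GN}, it follows that $Y_{n+1}\le C^{n+1}\ell^{2p}Y_n^p$. Since $p>1$, this recursion gives $Y_n\to0$ as soon as $Y_0\le c\,\ell^{-2p/(p-1)}$.

By \eqref{L1}, $Y_0\le C(A(r)/M)^p\le Cr^{p(b'-b)}$, while $\ell=b'\log(1/r)$. The condition on $Y_0$ therefore holds for small $r$, and $u_i\le2M$ a.e.\ in $Q_{r/4}$.
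\end{proof}

\section{Proof of Theorem \ref{theo:reg}}\label{sec:reg}

\begin{proof}[Proof of {\rm(i)}]
Fix $b\in(0,a)$ and $\kappa\in(0,1)$. Choose $R_0\le r_0$ so that $\overline{Q_{4R_0}(x,T)}\subset\Omega\times(0,\infty)$ for all $x\in K$. Put $\gamma(t)=|t-T|^{\kappa/2-1}$ and $\mathcal I=(T-R_0^2,T+R_0^2)$. On the $R_0$-neighbourhood of $K$, define
\[
d\nu=\Big(\int_{\mathcal I}\gamma(t)\HH(\xi,t)\,dt\Big)d\xi.
\]
This measure is finite by \eqref{L1}. We verify \eqref{nu} for $x\in K$ and $r\le R\le R_0/4$.

Since $(x,T)$ is singular, Proposition \ref{pro:crit} gives
\[
\nu(B_r(x))\ge r^{\kappa-2}\iint_{Q_r(x,T)}\HH\ge r^{d+\kappa-b}.
\]

For the second inequality we may assume $r\le R/4$. By \eqref{L2} at Lebesgue points, for a.e.\ $t$ with $|t-T|<2R_0^2$,
\begin{gather}
\int_{B_r(x)}\HH(\cdot,t)\le C\Big(\frac rR\Big)^{d-2}R^{-2}\int_{t-R^2}^{t+R^2}\int_{B_R(x)}\HH,\label{e1}\\
\int_{B_R(x)}\HH(\cdot,t)\le CR^{d-2}.\label{e2}
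\end{gather}
Here \eqref{e2} is \eqref{L2} for the radii $R$ and $R_0$. Multiply \eqref{e1} by $\gamma(t)$, integrate over $\mathcal I$ and use Fubini's theorem. The average of $\gamma$ over any interval centred at $t'$ is at most $C\gamma(t')$. Therefore
\[
\nu(B_r(x))\le C\Big(\frac rR\Big)^{d-2}\int_{|t'-T|<R_0^2+R^2}\gamma(t')\int_{B_R(x)}\HH(\cdot,t')\,dt'.
\]
The part of the integral over $\mathcal I$ is $\nu(B_R(x))$. The remaining times form a set of length $2R^2$ on which $\gamma\le C$. By \eqref{e2} they contribute at most $CR^d$, and $R^d\le C\nu(B_R(x))$ because $\HH\ge1$.

Thus $D(K)\le d+\kappa-b$. Let $\kappa\to0$ and $b\to a$, and recall Lemma \ref{lem:D}(i).
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By (i) applied to a point, $a\le d$. For $b\in(0,a)$ let
\[
Z_b=\Big\{(x,t):\ \limsup_{r\to0}r^{b-d}\iint_{Q_r(x,t)}I>0\Big\}.
\]
Since $I$ is locally integrable, the Vitali covering argument of \cite{CKN82} shows that $Z_b$ has parabolic Hausdorff dimension at most $d-b$. It suffices to prove that $\Sigma\subset Z_b$.

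Let $(x,t)\notin Z_b$, so that $r^{-d}\iint_{Q_r}I\le r^{-b}$ for all small $r$. Choose $0<\theta<\min\{1,2/d\}$ with $b_1:=b/(1-\theta)<a$. For $|t'-t|<r^2/4$, let $\bar u_i$ be the mean of $u_i(\cdot,t')$ on $B_{r/2}$, and let $g_i$ be $\sqrt{u_i}$ minus its mean on this ball. Then $u_i\le2\bar u_i+2g_i^2$. Jensen's inequality and \eqref{L1} give $1+h_i(\bar u_i)\le CA(r)$. Since $1+h_i(s)\asymp1+s\log_+s$, it follows that
\[
\HH\le CA(r)+C\sum_i|g_i|^{2+2\theta}\quad\text{a.e. in }Q_{r/2}.
\]
Interpolating between Poincar\'e's inequality and \eqref{GN}, and using \eqref{L1} again, we get
\[
\int_{B_{r/2}}|g_i|^{2+2\theta}\le CA(r)^\theta r^2\int_{B_{r/2}}I.
\]
Consequently, for $\lambda\le1/2$ and small $r$,
\[
A(\lambda r)\le CA(r)+C\lambda^{-d-2}A(r)^\theta r^{-b}\le C_1A(r)+C_\lambda r^{-b_1},
\]
where $C_1$ does not depend on $\lambda$. Choose $\lambda$ with $C_1\lambda^{b_1}\le1/2$. Then $r^{b_1}A(r)$ stays bounded along a geometric sequence $r\to0$. Proposition \ref{pro:crit}, with an exponent in $(b_1,a)$, shows that $(x,t)\notin\Sigma$.
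\end{proof}

\section{Proof of Theorem \ref{theo:blowup}}\label{sec:blowup}

The hypothesis and Lemma \ref{lem:D}(i) give $a<2$, that is, $\mu>2$. Choose $s$ and $\nu$ satisfying \eqref{nu}, and $\kappa\in(0,1)$, so that
\begin{equation}\label{kappa}
s+\kappa\le d-a,\qquad\kappa\le a(\mu-2).
\end{equation}
We use the backward time $\tau=1-t\in[0,1]$. The variable $x$ ranges over a large ball containing $\overline\Omega$.

Let $\delta(x)\asymp\dist(x,K)$ be the regularised distance of \cite[Chapter VI]{Ste70}. It is smooth off $K$, with $|\partial^\alpha\delta|\le C_\alpha\delta^{1-|\alpha|}$. Define $\varrho\ge0$ by
\[
\varrho^2=\tau+\delta^2\big(1-\chi_0(\delta^2/\tau)\big)\quad\text{for }\tau>0,\qquad\varrho=\delta\quad\text{for }\tau=0.
\]
Then $\varrho$ is smooth off $K\times\{0\}$, and
\[
\varrho\asymp\dist(x,K)+\sqrt\tau,\qquad|\partial_x^\alpha\partial_\tau^j\varrho|\le C_{\alpha,j}\varrho^{1-|\alpha|-2j}.
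\]
Fix $c_0\in(0,1)$ so that $\varrho(\xi,\tau)\asymp\varrho(x,\tau)$ whenever $|\xi-x|\le c_0\varrho(x,\tau)$.

We measure the density of $\nu$ at scale $r$ by
\[
m(x,r)=\int(r^2+|x-y|^2)^{-d/2}\,d\nu(y).
\]
From the kernel we see that $m$ decreases in $r$, that $r^dm$ increases in $r$, and that
\begin{equation}\label{m1}
m(\xi,r)\le C(1+|\xi-x|/r)^dm(x,r),\qquad|\partial^\alpha_{x,r}m|\le C_\alpha r^{-|\alpha|}m.
\end{equation}

\begin{lemma}\label{lem:m}
For $r\le\lambda$,
\begin{equation}\label{m2}
\int_{B_\lambda(x)}m(\xi,r)\,d\xi\le C\lambda^d\log(2\lambda/r)\,m(x,\lambda).
\end{equation}
If $\dist(x,K)\le C_0r$ and $r\le R\le C_0$, then, with constants depending on $C_0$,
\begin{equation}\label{m3}
m(x,r)\ge cr^{s-d},\qquad r^2m(x,r)\le CR^2m(x,R).
\end{equation}
\end{lemma}

\begin{proof}
The integral $\int_{B_\lambda(x)}(r^2+|\xi-y|^2)^{-d/2}d\xi$ is at most $C\log(2\lambda/r)$ if $|y-x|\le2\lambda$, and at most $C\lambda^d|y-x|^{-d}$ otherwise. This gives \eqref{m2}.

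For \eqref{m3} we may assume $x\in K$, by \eqref{m1}. The lower bound is immediate from \eqref{nu}. The part of $m(x,r)$ coming from outside $B_R(x)$ is at most $Cm(x,R)$. By \eqref{nu}, the rest is at most
\[
Cm(x,R)+C\sum_{j\geq0,\ 2^jr\le R}(2^jr)^{-d}\nu(B_{2^jr}(x))\le Cm(x,R)+Cr^{-2}R^{2-d}\nu(B_R(x)).
\]
Since $R^{-d}\nu(B_R(x))\le Cm(x,R)$, the claim follows.
\end{proof}

For $\varepsilon\in(0,1/2)$, to be chosen later, define
\[
w=\varrho^\kappa m(x,\varrho),\qquad\sigma=\varrho^{-2}w,\qquad\beta(x,\tau)=\varepsilon\,\sigma(x,\varepsilon\tau).
\]
The first two concentrations will have size $w$. The slow species will release mass at rate $\sigma$ and receive it at rate $\beta$. By \eqref{m3} and \eqref{kappa},
\begin{equation}\label{w}
w\ge c\varrho^{-a},\qquad\sigma\le Cw^\mu,\qquad\varrho^{-\kappa}\le Cw^{\mu-2}.
\end{equation}

We say that a function $g$, smooth off $K\times\{0\}$, is \emph{of class $w$} if
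\[
|\partial_x^\alpha\partial_\tau^jg|\le C_{\alpha,j}\varrho^{-|\alpha|-2j}w\quad\text{for all }\alpha,j.
\]
Class $\sigma$ is defined likewise. By \eqref{m1}, $w$ is of class $w$ and $\sigma$ is of class $\sigma$. For $\varepsilon\tau\le\tau'\le\tau$ we have
\begin{equation}\label{rhoeps}
c\sqrt\varepsilon\,\varrho(x,\tau)\le\varrho(x,\tau')\le C\varrho(x,\tau).
\end{equation}
Hence $\beta$ is of class $\sigma$, and $\int_{\varepsilon\tau}^\tau\sigma(x,\tau')\,d\tau'$ is of class $w$, with constants depending on $\varepsilon$.

The next lemma is the central step. It shows that the potential needed to deliver the mass $\beta$ is small compared with $w$.

\begin{lemma}\label{lem:V}
There is a function $V$ of class $w$, with constants depending on $\varepsilon$, such that
\[
0\le V\le C\varepsilon^{\kappa/2}\log^2(1/\varepsilon)\,w,\qquad|\Delta V+\beta|\le C\varepsilon^{\kappa/2}\log(1/\varepsilon)\,\sigma,
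\]
where $C$ is independent of $\varepsilon$.
\end{lemma}

\begin{proof}
Fix $(x,\tau)$ and write $\varrho=\varrho(x,\tau)$. We claim that for $\lambda\le c_0\varrho$,
\begin{equation}\label{beta}
\lambda^{2-d}\int_{B_\lambda(x)}\beta(\xi,\tau)\,d\xi\le C\varepsilon^{\kappa/2}\log(1/\varepsilon)\min\Big\{1,\frac{\lambda^2}{\varepsilon\varrho^2}\Big\}\,w(x,\tau).
\end{equation}
For dyadic $r$ let $E_r=\{\xi\in B_\lambda(x):r\le\varrho(\xi,\varepsilon\tau)<2r\}$. On $E_r$ we have $\beta\le C\varepsilon r^{\kappa-2}m(\xi,r)$. If $E_r$ is nonempty, then $c\sqrt\varepsilon\varrho\le r\le C\varrho$ by \eqref{rhoeps}, and $\dist(x,K)\le C\max\{r,\lambda\}$. Consider such an $r$.

If $r\le\lambda$, then \eqref{m2} and \eqref{m3} give
\[
\lambda^{2-d}\int_{E_r}m(\xi,r)\,d\xi\le C\log(1/\varepsilon)\lambda^2m(x,\lambda)\le C\log(1/\varepsilon)\varrho^2m(x,\varrho).
\]
If $r>\lambda$, then \eqref{m1} and \eqref{m3} give
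\[
\lambda^{2-d}\int_{E_r}m(\xi,r)\,d\xi\le C\lambda^2m(x,r)\le C(\lambda/r)^2\varrho^2m(x,\varrho).
\]
In both cases the result is at most $C\log(1/\varepsilon)\min\{1,\lambda^2/(\varepsilon\varrho^2)\}\varrho^2m(x,\varrho)$. Since $\sum_r\varepsilon r^{\kappa-2}\le C\varepsilon^{\kappa/2}\varrho^{\kappa-2}$, this proves \eqref{beta}.

With $G_\rho$ from \eqref{green}, put
\[
\widetilde V(x,\rho,\tau)=(G_\rho*\beta(\cdot,\tau))(x),\qquad V(x,\tau)=\widetilde V(x,c_0\varrho(x,\tau),\tau).
\]
The formula $\widetilde V=\rho^2\int G_1(z)\beta(x+\rho z,\tau)\,dz$ shows that $V$ is of class $w$. Moreover,
\[
0\le V\le C\int_0^{c_0\varrho}\Big(\lambda^{2-d}\int_{B_\lambda(x)}\beta\Big)\frac{d\lambda}\lambda,
\]
so \eqref{beta} gives the first estimate. By \eqref{green} and the chain rule, with $\rho=c_0\varrho$,
\[
\Delta V+\beta=\omega_\rho*\beta+2\nabla\rho\cdot\nabla_x\partial_\rho\widetilde V+|\nabla\rho|^2\partial_\rho^2\widetilde V+\Delta\rho\,\partial_\rho\widetilde V.
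\]
Here $\partial_\rho\widetilde V=\rho\,\tilde\omega_\rho*\beta$, and further derivatives can be put on the smooth kernel. Each term on the right is therefore bounded by $C\rho^{-d}\int_{B_\rho(x)}\beta$. The second estimate follows from \eqref{beta} with $\lambda=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:blowup}]
{\bf The slow and the fast species.} With a constant $\theta>0$, put
\[
v_1=\theta w+\int_{\varepsilon\tau}^\tau\sigma(x,\tau')\,d\tau',\qquad v_2=\frac{\theta w-\mu V}{d_2},\qquad F_i=(\partial_t-d_i\Delta)v_i.
\]
Since $\partial_t=-\partial_\tau$,
\begin{align*}
F_1&=-\sigma+\beta-\big[\theta\,\partial_\tau w+d_1\Delta v_1\big],\\
F_2&=-\mu\beta-\big[\theta\Delta w-\mu(\Delta V+\beta)+d_2^{-1}\partial_\tau(\theta w-\mu V)\big].
\end{align*}
We choose the parameters in the following order. First take $\theta$ small. Then take $\varepsilon$ small, using Lemma \ref{lem:V}. Finally take $d_1$ small and $d_2$ large. In this way we ensure that $\mu V\le\theta w/2$, and that each square bracket is at most $\sigma/(4\mu)$ in absolute value. From now on, constants may depend on these parameters. We obtain $v_1\asymp v_2\asymp w$ and
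\begin{equation}\label{cone}
-C\sigma\le\mu F_1+F_2\le-\frac\sigma2,\qquad-C\sigma\le F_1+\mu F_2\le-\frac\sigma2.
\end{equation}

\medskip
{\bf The boundary condition.} Let $\zeta\in C_c^\infty(\Omega)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ near $K$. With constants $b_0,\Gamma\ge1$, define for $i=1,2$
\[
u_i=\Gamma\big(\zeta v_i+b_0(1+\tau)\big),\qquad\widehat F_i=(\partial_t-d_i\Delta)u_i.
\]
The $u_i$ satisfy the Neumann condition. The terms containing derivatives of $\zeta$ are supported away from $K$, so $\widehat F_i=\Gamma(\zeta F_i+O(1)-b_0)$. Set
\[
R_1=-\frac{\mu\widehat F_1+\widehat F_2}{\mu^2-1},\qquad R_2=-\frac{\widehat F_1+\mu\widehat F_2}{\mu^2-1}.
\]
Then $\widehat F_1=-\mu R_1+R_2$ and $\widehat F_2=R_1-\mu R_2$. Fixing $b_0$ large and using \eqref{cone}, we obtain on $\overline\Omega$
\begin{equation}\label{size}
u_1\asymp u_2\asymp\Gamma w,\qquad R_1\asymp R_2\asymp\Gamma\sigma,
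\end{equation}
with constants independent of $\Gamma$. The $R_j$ are of class $\sigma$, and they are constant for $x\notin\operatorname{supp}\zeta$.

\medskip
{\bf The third species.} Let $d_3=1$. Let $u_3$ solve $\partial_tu_3-\Delta u_3=R_1+R_2$ with the Neumann condition and initial value $\Gamma$. It is positive, and it is smooth on $\overline\Omega$ for $0\le t<1$. For times $t'\le1$ the Neumann heat kernel is at most $Ct'^{-d/2}e^{-c|x-\xi|^2/t'}$ \cite[Chapter 3]{Dav89}. Hence
\[
u_3(x,\tau)\le\Gamma+C\Gamma\int_0^{1-\tau}\!\!\int_\Omega t'^{-d/2}e^{-c|x-\xi|^2/t'}\sigma(\xi,\tau+t')\,d\xi\,dt'.
\]
Write $\varrho=\varrho(x,\tau)$, $\varrho'=\varrho(\xi,\tau+t')$ and $\lambda=1+|x-\xi|/\sqrt{t'}$. Then
\[
\varrho'\ge c\sqrt{t'},\qquad\varrho\le C(\varrho'+|x-\xi|)\le C\lambda\varrho'.
\]
By \eqref{m1} and the monotonicity properties of $m$,
\[
\sigma(\xi,\tau+t')=\varrho'^{\,\kappa-2}m(\xi,\varrho')\le Ct'^{\,\kappa/2-1}\lambda^{2d}m(x,\varrho).
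\]
Integrating and using \eqref{w}, we find
\begin{equation}\label{u3}
u_3\le C\Gamma m(x,\varrho)=C\Gamma\varrho^{-\kappa}w\le C\Gamma w^{\mu-1}.
\end{equation}

\medskip
{\bf The rate coefficients.} By \eqref{size} and \eqref{u3}, the products $u_1u_3$ and $u_2u_3$ are at most $C\Gamma^2w^\mu$. On the other hand, $u_1^\mu$ and $u_2^\mu$ are at least $c\Gamma^\mu w^\mu$. Since $\mu>2$, we can fix $\Gamma$ so large that
\[
g_1(u):=u_1^\mu-u_2u_3\asymp w^\mu,\qquad g_2(u):=u_2^\mu-u_1u_3\asymp w^\mu.
\]
Define $k_j=R_j/g_j(u)$. These functions are smooth and positive for $t<1$, and $k_j\asymp\sigma/w^\mu$ is bounded by \eqref{w}. By construction, $u$ solves \eqref{system}, \eqref{network}.

For $x\in K$ we have $u_1\ge c(1-t)^{-a/2}\to\infty$ as $t\to1$. Near any point of $\overline\Omega\setminus K$ the function $w$ is bounded, and so is $u$, by \eqref{size} and \eqref{u3}. The blow-up set is therefore $K$.

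If $K$ is Ahlfors regular, take $\kappa$ small, $s=d-a-\kappa$, and $\nu$ as in the proof of Lemma \ref{lem:D}(iii). Then $m(x,\varrho)\asymp\varrho^{s-d}$. Hence $w\asymp\varrho^{-a}$ and $k_j\asymp1$.
\end{proof}

\section{Extension to autonomous systems}\label{extension}

The rate coefficients can be made functions of the concentrations alone. We add species from which the position and the time can be read off.

\begin{proposition}\label{pro:auto}
Under the assumptions of Theorem \ref{theo:blowup}, there is an autonomous system \eqref{system} which satisfies {\rm(F1)--(F3)}, conserves a linear combination of all masses with positive weights, and has a smooth positive solution blowing up at time $1$ exactly on $K$.
\end{proposition}

\begin{proof}
We keep the notation of Section \ref{sec:blowup}. Since $R_j\asymp\sigma$ and $R_j$ is of class $\sigma$,
\[
|\nabla(1/R_j)|+|\partial_t(1/R_j)|\le C/w\le C.
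\]
So $1/R_j$ is Lipschitz on $\overline\Omega\times[0,1)$. It is constant for $x\notin\operatorname{supp}\zeta$.

Let $\zeta_1\in C_c^\infty(\Omega)$ equal $1$ on $\operatorname{supp}\zeta$. The map $Z(x)=(\zeta_1(x),\zeta_1(x)x)$ satisfies
\[
|x-x'|\le C|Z(x)-Z(x')|\quad\text{for }x\in\operatorname{supp}\zeta,\ x'\in\overline\Omega.
\]
This property survives small perturbations in $C^1(\overline\Omega)$. The expansion of $Z$ in Neumann eigenfunctions $e_l$, with eigenvalues $\lambda_l$, converges in $C^1(\overline\Omega)$. Hence $(e_1,\ldots,e_{l_0})$ has the same property for some $l_0$.

Add the reaction $S_4\leftrightharpoons S_5$ with unit rate constants, and the solution $u_4=2+e^{-2t}$, $u_5=2-e^{-2t}$. Add also $l_0$ species with zero reaction terms and positive concentrations $u_{5+l}=C+e^{-\lambda_lt}e_l(x)$. All new species have diffusion coefficient $1$. The vector $Y=(u_4,\ldots,u_{5+l_0})$ satisfies
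\[
|x-x'|+|t-t'|\le C|Y(x,t)-Y(x',t')|
\]
for $x\in\operatorname{supp}\zeta$, $x'\in\overline\Omega$ and $t,t'\in[0,1)$. Thus $1/R_j=\Theta_j(Y)$ for a function $\Theta_j$ which is Lipschitz on the image of $Y$. Extend $\Theta_j$ to a Lipschitz function on the whole space.

Let $\bar k$ be an upper bound for $k_1$ and $k_2$. In \eqref{network}, replace $k_j(x,t)$ by
\[
\tilde k_j(u)=\frac1{\max\{g_j(u)\,\Theta_j(u_4,\ldots,u_{5+l_0}),\ 1/\bar k\}}.
\]
These coefficients are positive, bounded and locally Lipschitz. They agree with $k_j$ along our solution. The enlarged system satisfies (F1)--(F3) with $u_\infty=(1,\ldots,1)$, and it conserves the integral of $u_1+u_2+(\mu-1)u_3+\sum_{i\ge4}u_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $K$ is a blow-up set at order $\mu$, then $D(K)\le d-2/(\mu-1)$ by Theorem \ref{theo:reg}(i). If $D(K)<d-2/(\mu-1)$, then $K$ is a blow-up set at order $\mu$ by Proposition \ref{pro:auto}. Together with Lemma \ref{lem:D}, this proves the characterisation and the formula for $\mu_*$.

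Now let $\mu>\max\{2,1+2/d\}$, and take any $\delta$ with $\max\{0,d-2\}<\delta<d-2/(\mu-1)$. Choose an Ahlfors regular Cantor set $K\subset\Omega$ of dimension $\delta$. Then $D(K)=\delta$, so $K\times\{1\}$ occurs as a singular set at order $\mu$. Its parabolic Hausdorff dimension is $\delta$, which can be arbitrarily close to $d-2/(\mu-1)$.
\end{proof}

\end{document}
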